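\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spann}{span}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\fR{\mathfrak R}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\begin{document}

\title[Automorphisms and anticanonical systems]{Sharp bounds for automorphism groups and anticanonical systems of toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest values of $\dim\Aut(X)$ and $h^0(X,-K_X)$ for toric Fano varieties $X$ with canonical singularities in every dimension $n\ge4$. Each maximum is attained only by one weighted projective space, built from the Sylvester sequence. In particular, Nill's conjecture on the maximal number of lattice points holds for all reflexive polytopes.
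\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n$-dimensional complex toric Fano variety with at worst canonical singularities. There are finitely many such varieties for each $n$, so one may ask for the exact maxima of their basic invariants. We consider two of them: the dimension of the automorphism group and the number $h^0(X,-K_X)$ of independent anticanonical sections. The answer involves the Sylvester sequence
$$s_1=2,\quad s_2=3,\quad s_3=7,\quad s_4=43,\quad\ldots,\quad s_{i+1}=s_1\cdots s_i+1.$$
We put $t_i=s_i-1$ and
$$X_n=\P\Bigl(\frac{2t_n}{s_1},\ldots,\frac{2t_n}{s_{n-1}},1,1\Bigr).$$

Extremal questions of this kind go back to Zaks, Perles and Wills~\cite{ZPW} and to Hensley~\cite{He}, who asked how large a lattice polytope with a given number of interior lattice points can be. The anticanonical polytope $\Delta_n$ of $X_n$ is one of the examples in~\cite{ZPW}. Nill~\cite{Ni2} proved that for $n\ge4$ it is the only reflexive simplex of maximal volume. He also conjectured that it has the largest number of lattice points among all lattice polytopes with one interior lattice point, and in particular among reflexive polytopes. For $n=4$ the reflexive case follows from the computer classification of Kreuzer and Skarke~\cite{KS}.

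The volume, that is, the degree $(-K_X)^n$, is now well understood. Averkov, Kr\"umpelmann and Nill~\cite{AKN} treated simplices, and Balletti, Kasprzyk and Nill~\cite{BKN} showed that $X_n$ has the largest degree among all canonical toric Fano varieties of dimension $n\ge4$. The estimates for the number of lattice points that follow from these theorems are not sharp. As for automorphisms, sharp bounds were found in~\cite{Ni1} for complete toric varieties whose automorphism group is reductive. To our knowledge, neither of the two maxima was known for $n\ge5$, even for Gorenstein varieties.

In Theorem~\ref{main} we show that for every $n\ge4$ the variety $X_n$ is the unique maximizer of both invariants. This proves the reflexive case of Nill's conjecture; we do not treat arbitrary polytopes with one interior lattice point. The new step is an upper bound for the number of monomials of given weighted degree by a quotient of a convex function by a linear one. The bound is exact at the extremal weights, so majorization can be applied directly to counting lattice points.

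Section~\ref{prelim} translates the problem into combinatorics. Section~\ref{circ} contains two known facts on positive linear relations, with proofs. In Section~\ref{wps} we compare $n$ particular weighted projective spaces. The main theorem is stated and proved in Section~\ref{mainsec}, and Section~\ref{ex} collects examples and questions.

\section{Toric Fano varieties and Demazure roots}\label{prelim}

We refer to~\cite{CLS} for toric geometry. Let $N$ be a lattice of rank $n$, let $M$ be its dual, and write $\langle\cdot\,,\cdot\rangle$ for the pairing.

\begin{definition}
A non-empty finite set $B\subset N\setminus\{0\}$ is \emph{admissible} if the relative interior of $\conv B$ contains the origin and no other point of $N$. Its \emph{dimension} is $\dim\spann B$.
\end{definition}

For an admissible set $B$ let $M_B$ be the lattice dual to $N\cap\spann B$. We put
\begin{align*}
Q(B)&=\{m\in M_B:\ \langle p,m\rangle\ge-1\text{ for all }p\in B\},\\
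\fR(B)&=\{m\in Q(B):\ \langle p,m\rangle=-1\text{ for exactly one }p\in B\},
\end{align*}
and denote the cardinalities of these sets by $h(B)$ and $r(B)$. The elements of $\fR(B)$ are called \emph{Demazure roots}.

Let $X$ be a toric Fano variety and $B$ the set of primitive generators of the rays of its fan. Then $B$ is the vertex set of $\conv B$, and the fan consists of the cones over the proper faces of this polytope. The singularities of $X$ are canonical if and only if $B$ is admissible. This is the case whenever $X$ is Gorenstein. We have
\begin{equation}\label{dict}
h^0(X,-K_X)=h(B),\qquad \dim\Aut(X)=n+r(B).
\end{equation}
The first formula is~\cite[Proposition~4.3.3]{CLS}. The second is due to Demazure~\cite{De} for smooth varieties and to Cox~\cite{Cox} for simplicial ones; for arbitrary projective toric varieties see~\cite[Section~5]{BG}.

\begin{lemma}\label{sub}
Let $B$ be admissible, and let $B'\subseteq B$ be such that $0$ lies in the relative interior of $\conv B'$. Then $B'$ is admissible, and the restriction map $M_B\to M_{B'}$ sends $Q(B)$ to $Q(B')$ and $\fR(B)\cup\{0\}$ to $\fR(B')\cup\{0\}$. If $B$ and $B'$ have the same dimension, then $Q(B)\subseteq Q(B')$ and $\fR(B)\subseteq\fR(B')$.
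\end{lemma}

\begin{proof}
A relative interior point of $\conv B'$ has the form $\lambda v$ with $v\in\conv B'$ and $0\le\lambda<1$. Hence it is a relative interior point of $\conv B$. For the other assertions, note that a linear function which is non-negative on $B'$ vanishes on $B'$.
\end{proof}

\section{Circuits and the Sylvester sequence}\label{circ}

\begin{definition}
A \emph{circuit} of dimension $n$ is an admissible set $S=\{p_1,\ldots,p_{n+1}\}$ of dimension $n$. Its \emph{weight vector} $\beta=(\beta_1,\ldots,\beta_{n+1})$ is defined by $\sum\beta_ip_i=0$ and $\sum\beta_i=1$. We always assume that $\beta_1\ge\ldots\ge\beta_{n+1}>0$.
\end{definition}

With respect to $S$, the point $-\sum c_ip_i$ has barycentric coordinates
\begin{equation}\label{bary}
(1+c_1+\ldots+c_{n+1})\beta_i-c_i,\qquad 1\le i\le n+1.
\end{equation}
We also use the identities
$$t_j=s_1\cdots s_{j-1},\qquad t_{j+1}=t_j(t_j+1),\qquad \frac1{s_1}+\ldots+\frac1{s_{j-1}}=1-\frac1{t_j}.$$

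The next statement combines the product-sum inequalities of Averkov~\cite{Av}, which develop an argument of Pikhurko~\cite{Pi}, with a result of Izhboldin and Kurliandchik~\cite{IK}; see also~\cite{AKN}. The second half of the proof follows Soundararajan~\cite{So}.

\begin{proposition}\label{sylv}
Let $\beta$ be the weight vector of a circuit of dimension $n$. For $0\le j\le n$ we have
$$\beta_1+\ldots+\beta_j\le\frac1{s_1}+\ldots+\frac1{s_j},$$
with equality only if $\beta_i=1/s_i$ for all $i\le j$. In particular,
\begin{equation}\label{ends}
\beta_1\le\frac12,\qquad \beta_n\ge\frac{\beta_n+\beta_{n+1}}2\ge\frac1{2t_n}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{ps}
\beta_1\cdots\beta_j\le1-\beta_1-\ldots-\beta_j,\qquad 1\le j\le n.
\end{equation}
The linear forms $c_i/\beta_i-(c_1+\ldots+c_j)$, $1\le i\le j$, in the variables $c_1,\ldots,c_j$ have determinant $(1-\beta_1-\ldots-\beta_j)/(\beta_1\cdots\beta_j)$. If~\eqref{ps} fails, Minkowski's theorem gives a non-zero $c\in\Z^j$ at which all these forms are less than $1$ in absolute value. Replacing $c$ by $-c$ if necessary, we may assume that $c_1+\ldots+c_j\ge0$. By~\eqref{bary}, the lattice point $-\sum_{i\le j}c_ip_i$ is interior to $\conv S$. It is non-zero because $p_1,\ldots,p_j$ are linearly independent. This contradiction proves~\eqref{ps}.

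Now put $\sigma_i=1/s_i$ and use induction on $j$; the case $j=0$ is trivial. Suppose that $\beta_1+\ldots+\beta_j\ge\sigma_1+\ldots+\sigma_j$. Then~\eqref{ps} gives $\beta_1\cdots\beta_j\le\sigma_1\cdots\sigma_j$. Let $l\le j$ be the largest index with $\beta_l\cdots\beta_j\le\sigma_l\cdots\sigma_j$. By maximality, $\beta_l\cdots\beta_k\le\sigma_l\cdots\sigma_k$ for $l\le k\le j$. Since the $\beta_i$ do not increase, summation by parts gives the second inequality in
$$\sum_{i=l}^j(\sigma_i-\beta_i)\ \ge\ \sum_{i=l}^j\beta_i\log\frac{\sigma_i}{\beta_i}\ \ge\ 0.$$
The first inequality is strict unless $\beta_i=\sigma_i$ for $l\le i\le j$. Together with the inductive hypothesis for $l-1$, this forces $\beta_i=\sigma_i$ for all $i\le j$.
\end{proof}

An admissible set without a circuit of full dimension can be split into smaller pieces. Decompositions of this type are used in~\cite{Ka} and~\cite{BKN}.

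\begin{proposition}\label{split}
Let $B$ be an admissible set of dimension $n$ containing no circuit of dimension $n$. Then there are an admissible set $B'\subset B$ of dimension $n-c$, where $1\le c\le n-1$, and a circuit $S\subset B$ of dimension at most $n-1$, such that $B'\cup S$ spans $N_\R$ and exactly $c+1$ elements of $S$ lie outside $\spann B'$.
\end{proposition}

\begin{proof}
A minimal subset of $B$ satisfying a linear relation with positive coefficients is a circuit, and its span is a proper subspace by assumption. So we can choose a non-zero proper subspace $L$ of maximal dimension which is positively spanned by a subset $B'\subset B$.

The image of $B\setminus L$ positively spans $N_\R/L$. Take a minimal subset $C\subseteq B\setminus L$ admitting a combination $v=\sum_{p\in C}\gamma_pp\in L$ with all $\gamma_p>0$. By minimality, this is the only relation on $C$ modulo $L$, up to a scalar. The set $B'\cup C$ positively spans $L+\spann C$. By the choice of $L$ this space is $N_\R$, whence $|C|=n-\dim L+1$.

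By Carath\'eodory's theorem, $-v$ is a positive combination of a linearly independent, possibly empty, subset $C_0\subseteq B'$. The set $S=C\cup C_0$ satisfies only one linear relation up to a scalar, and its coefficients are positive. It remains to apply Lemma~\ref{sub} to $B'$ and $S$.
\end{proof}

\section{Monomials on weighted projective spaces}\label{wps}

For a vector $\beta\in\R_{>0}^{n+1}$ with sum $1$ we put
$$\nu_\beta(c)=|\{a\in\Z_{\ge0}^{n+1}:\ a\cdot\beta=c\}|,\qquad H(\beta)=\nu_\beta(1),\qquad A(\beta)=\sum_{i=1}^{n+1}\nu_\beta(\beta_i).$$
Thus $\nu_\beta(c)$ counts the monomials of degree $c$ in variables of degrees $\beta_1,\ldots,\beta_{n+1}$.

Let $\eps_1,\ldots,\eps_{n+1}$ be the standard basis of $\Z^{n+1}$ and $\Lambda_\beta=\{x\in\Z^{n+1}:x\cdot\beta=0\}$. Subtracting $(1,\ldots,1)$, we see that $H(\beta)$ counts the vectors of $\Lambda_\beta$ with all coordinates at least $-1$. A solution $a\ne\eps_i$ of $a\cdot\beta=\beta_i$ has $a_i=0$. Subtracting $\eps_i$, we see that $A(\beta)-n-1$ counts those of these vectors which have exactly one negative coordinate. In particular,
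\begin{equation}\label{AH}
A(\beta)-n-1\le H(\beta).
\end{equation}
If $\beta$ is the weight vector of a circuit $S$ of dimension $n$, then $m\mapsto(\langle p_i,m\rangle)_i$ embeds $M$ into $\Lambda_\beta$. Hence
\begin{equation}\label{embed}
h(S)\le H(\beta),\qquad r(S)\le A(\beta)-n-1.
\end{equation}
If $S$ generates $N$, the embedding is bijective and both inequalities are equalities.

For $1\le j\le n$ consider the vector
$$\beta^{n,j}=\Bigl(\frac1{s_1},\ldots,\frac1{s_{j-1}},\underbrace{b_j,\ldots,b_j}_{n+2-j}\Bigr),\qquad b_j=\frac1{(n+2-j)t_j}.$$
The number $1$ and all entries of this vector are integer multiples of $b_j$. Moreover, $b_1>\ldots>b_n$, with $b_1=1/(n+1)$ and $b_n=1/(2t_n)$. We write $H_{n,j}=H(\beta^{n,j})$, $A_{n,j}=A(\beta^{n,j})$ and
$$h_n=H_{n,n},\qquad r_n=A_{n,n}-n-1.$$
The weights of $X_n$ divide their sum $2t_n$, so $X_n$ is a Gorenstein toric Fano variety. Its ray generators generate $N$ and form a circuit with weight vector $\beta^{n,n}$. Therefore
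$$h^0(X_n,-K_{X_n})=h_n,\qquad \dim\Aut(X_n)=n+r_n.$$
A direct count gives the following pairs $(H_{n,j},A_{n,j})$; the last one is computed in Example~\ref{four}.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 &j=1&j=2&j=3&j=4\\ \hline
n=2&(10,9)&(9,8)&&\\
n=3&(35,16)&(39,20)&(39,21)&\\
n=4&(126,25)&(201,52)&(376,104)&(680,189)
\end{array}
\end{equation}

\begin{proposition}\label{num}
Let $n\ge4$ and $T=t_{n-1}$. Then
\begin{enumerate}
\item[(a)] $h_n>T^3$ and $r_n>T^3/4$;
\item[(b)] $h_n<\frac25t_n^2$ and $A_{n,n}<\frac19t_n^2$;
\item[(c)] $H_{n,j}<H_{n,n}$ and $A_{n,j}<A_{n,n}$ for all $j<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The last three weights of $X_n$ are $2T,1,1$. The first weight is $T(T+1)$, which is half the sum of all weights, and $T$ is even. Counting only monomials in the last three variables, we get
\begin{align*}
h_n&\ge\sum_{a=0}^{T+1}\bigl(2T(T+1)-2Ta+1\bigr)=(T+2)(T^2+T+1),\\
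r_n&\ge\sum_{a=0}^{T/2}\bigl(T(T+1)-2Ta+1\bigr)=\Bigl(\frac T2+1\Bigr)\Bigl(\frac{T^2}2+T+1\Bigr).
\end{align*}

For $n=4$ assertions (b) and (c) follow from~\eqref{table}, as $t_4=42$. From now on $n\ge5$, so $T\ge42$.

(b) The vectors $\beta^{n-1,n-1}$, $\beta^{n,n-1}$ and $\beta^{n,n}$ all begin with $1/s_1,\ldots,1/s_{n-2}$. Let $c\in\{1,1/s_1,\ldots,1/s_{n-2}\}$, and fix $a_1,\ldots,a_{n-2}\in\Z_{\ge0}$ with
$$c-\sum_{i\le n-2}\frac{a_i}{s_i}=\frac kT\ge0.$$
Here $k$ is an integer with $k\le cT$. We count the completions of $(a_1,\ldots,a_{n-2})$ to a solution of $a\cdot\beta=c$.
\begin{itemize}
\item For $\beta^{n-1,n-1}$ there are $2k+1$ of them.
\item For $\beta^{n,n-1}$ there are $\binom{3k+2}2\le\frac98(2k+1)^2$.
\item For $\beta^{n,n}$ each value $a_{n-1}\le T$ gives at most $2k(T+1)+1$ completions, and at most one completion has $a_{n-1}>T$. The total is at most $(T+1)^2(2k+1)$.
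\end{itemize}
The summands $\nu_\beta(\beta_i)$ of $A(\beta)$ with $i>n-2$ add up to $4$, $9$ and $2T+6$ in these three cases. Consequently,
\begin{align}
H_{n,n}&\le(T+1)^2H_{n-1,n-1},& A_{n,n}&\le(T+1)^2A_{n-1,n-1},\label{rec1}\\
H_{n,n-1}&\le\tfrac98(2T+1)H_{n-1,n-1},& A_{n,n-1}&\le\tfrac98(T+1)A_{n-1,n-1}.\label{rec2}
\end{align}
Since $t_n=(T+1)t_{n-1}$, assertion (b) follows from~\eqref{rec1} by induction.

(c) By~\eqref{rec2} and (b),
$$H_{n,n-1}<\tfrac9{20}(2T+1)T^2<T^3,\qquad A_{n,n-1}<\tfrac18(T+1)T^2<\tfrac14T^3.$$
In view of (a), this settles the case $j=n-1$.

For $j\le n-2$ it suffices, by (a) and~\eqref{AH}, to prove that $H_{n,j}<T^3/4$. If $n=5$, the numbers $H_{5,j}$ with $j\le3$ are $462$, $1128$ and $4551$, while $T^3/4=18522$. Let $n\ge6$ and $q=n+1-j$. There are at most $\prod_{i<j}(s_i+1)<3t_j$ choices of $a_1,\ldots,a_{j-1}$. For each of them the number of completions is at most
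$$\binom{(q+1)t_j+q}{q}\le\frac{(q+1)^q}{q!}\,s_j^q=s_j^q\prod_{i=1}^q\Bigl(1+\frac1i\Bigr)^i<(3s_j)^q.$$
So $H_{n,j}<u_j:=3t_j(3s_j)^{n+1-j}$. For $j\le n-3$ we have
$$\frac{u_{j+1}}{u_j}=\frac13\Bigl(\frac{s_{j+1}}{s_j}\Bigr)^{n-j}\ge\frac13\Bigl(\frac32\Bigr)^3>1.$$
Hence $u_j\le u_{n-2}=81T^3/t_{n-2}^2<T^3/4$, because $t_{n-2}\ge42$.
\end{proof}

\section{Main results}\label{mainsec}

\begin{theorem}\label{main}
Let $X$ be a toric Fano variety of dimension $n\ge4$ with at worst canonical singularities. Then
$$\dim\Aut(X)\le\dim\Aut(X_n),\qquad h^0(X,-K_X)\le h^0(X_n,-K_{X_n}).$$
If equality holds in either inequality, then $X$ is isomorphic to $X_n$ as a toric variety.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We are going to show that $h(B)\le h_n$ and $r(B)\le r_n$ for every admissible set $B$ of dimension $n\ge4$. We treat circuits first, then the other sets by induction on $n$, and finally the case of equality. Lemmas~\ref{major}--\ref{nocirc} hold for all $n\ge2$.

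Write $z_+=\max(z,0)$. For $y\in\R_{>0}^{n-1}$ and $b,c>0$ define
$$F(c;y,b)=\frac1b\sum_{a\in\Z_{\ge0}^{n-1}}(c+b-a\cdot y)_+,$$
$$\widehat H(y,b)=F(1;y,b),\qquad \widehat A(y,b)=\sum_{i=1}^{n-1}F(y_i;y,b)+2F(b;y,b).$$
With a vector $\beta$ such that $\beta_1\ge\ldots\ge\beta_{n+1}>0$ and $\sum\beta_i=1$ we associate
$$\beta'=(\beta_1,\ldots,\beta_{n-1}),\qquad b=\frac{\beta_n+\beta_{n+1}}2.$$

\begin{lemma}\label{major}
We have $H(\beta)\le\widehat H(\beta',b)$ and $A(\beta)\le\widehat A(\beta',b)$. Both inequalities are strict if $\beta_n>\beta_{n+1}$. Both are equalities if $\beta=\beta^{n,j}$.
\end{lemma}

\begin{proof}
Fix $a\in\Z_{\ge0}^{n-1}$ and put $\rho=c-a\cdot\beta'$. If $\rho<0$, the equation $a_n\beta_n+a_{n+1}\beta_{n+1}=\rho$ has no solutions in non-negative integers. Otherwise it has at most $\rho/\beta_n+1\le(\rho+b)/b$ of them. Summing over $a$, we get
\begin{equation}\label{nuF}
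\nu_\beta(c)\le F(c;\beta',b).
\end{equation}
This proves both inequalities when $\beta_n=\beta_{n+1}=b$. If in addition $\rho\in b\Z$, then the number of solutions is exactly $(\rho+b)_+/b$. This gives the assertion on $\beta^{n,j}$.

Now let $\beta_n>\beta_{n+1}$. The term $a=0$ makes~\eqref{nuF} strict, so it remains to consider $A(\beta)$. Put $\theta=\beta_{n+1}/b$, so that $0<\theta<1$ and $\beta_n/b=2-\theta$. Let $q$ be the number of indices $i\le n-1$ with $\beta_i=\beta_n$. Then
$$\nu_\beta(\beta_{n+1})=1,\qquad \nu_\beta(\beta_n)\le q+2,\qquad F(b;\beta',b)\ge2+q\theta.$$
For each of these $q$ indices, the term $a=0$ contributes $3-\theta$ to $F(\beta_i;\beta',b)$ and at most $2$ to $\nu_\beta(\beta_i)$. Therefore
$$\widehat A(\beta',b)-A(\beta)\ge q(1-\theta)+2(2+q\theta)-(q+3)=1+q\theta>0.\qedhere$$
\end{proof}

\begin{lemma}\label{convex}
Let $\beta$ be the weight vector of a circuit of dimension $n$. Then
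$$H(\beta)\le\max_jH_{n,j},\qquad A(\beta)\le\max_jA_{n,j}.$$
If $n\ge4$, equality in either inequality implies $\beta=\beta^{n,n}$.
\end{lemma}

\begin{proof}
We argue for $H$; the proof for $A$ is the same. The function $b\widehat H(y,b)$, like $b\widehat A(y,b)$, is a locally finite sum of positive parts of affine functions of $(y,b)$. So it is convex in $(y,b)$. It is also symmetric in the coordinates of $y$.

Since $b$ is the mean of the two smallest weights, $b\le b_1$. By~\eqref{ends}, $b\ge b_n$. Choose $j\le n-1$ with $b_{j+1}\le b\le b_j$ and put
$$y(b)=\Bigl(\frac1{s_1},\ldots,\frac1{s_{j-1}},\ \frac1{t_j}-(n+1-j)b,\ \underbrace{b,\ldots,b}_{n-1-j}\Bigr).$$
This vector depends affinely on $b$. It equals $(\beta^{n,j})'$ for $b=b_j$ and $(\beta^{n,j+1})'$ for $b=b_{j+1}$. In particular, its entries are positive and do not increase.

We claim that $y(b)$ majorizes $\beta'$. Both vectors have sum $1-2b$. For $k<j$, the sum $\beta_1+\ldots+\beta_k$ is at most the corresponding sum for $y(b)$ by Proposition~\ref{sylv}. For $j\le k\le n-1$ the same is true, because $\beta_{k+1},\ldots,\beta_{n-1}\ge b$.

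By Rado's theorem~\cite{Ra}, a vector majorized by $y(b)$ is a convex combination of permutations of $y(b)$. Hence $\widehat H(\beta',b)\le\widehat H(y(b),b)$. Write $b=\lambda b_j+(1-\lambda)b_{j+1}$ with $0\le\lambda\le1$. Convexity and Lemma~\ref{major} give
$$H(\beta)\le\widehat H(\beta',b)\le\widehat H(y(b),b)\le\frac{\lambda b_j}{b}H_{n,j}+\frac{(1-\lambda)b_{j+1}}{b}H_{n,j+1}.$$
The right hand side is a convex combination of $H_{n,j}$ and $H_{n,j+1}$, and the inequality follows.

Suppose that $n\ge4$ and equality holds. Then $b=b_n$ by Proposition~\ref{num}(c), and $\beta_n=\beta_{n+1}$ by Lemma~\ref{major}. Since $\beta_1+\ldots+\beta_{n-1}=1-1/t_n$, Proposition~\ref{sylv} gives $\beta=\beta^{n,n}$.
\end{proof}

Denote by $\bar h_k$ and $\bar r_k$ the suprema of $h$ and $r$ over all admissible sets of dimension at most $k$.

\begin{lemma}\label{nocirc}
Let $B$ be an admissible set of dimension $n$ containing no circuit of dimension $n$, and let $T=t_{n-1}$. If $n=2$, then $h(B)\le9$ and $r(B)\le6$. If $n\ge3$ and
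\begin{equation}\label{hyp}
\bar h_{n-2}\le2T+1,\qquad \bar r_{n-2}\le T,
\end{equation}
then
$$h(B)\le(2T+1)\bar h_{n-1},\qquad r(B)+1\le(T+1)(\bar r_{n-1}+1).$$
\end{lemma}

\begin{proof}
Take $B'$, $S$ and $c$ from Proposition~\ref{split}. An element of $M$ is determined by its restrictions to $B'$ and $S$. By Lemma~\ref{sub},
$$h(B)\le h(B')h(S),\qquad r(B)+1\le(r(B')+1)(r(S)+1).$$
If $c\ge2$, the assertion now follows from~\eqref{hyp}.

Let $c=1$. Let $p$ and $p'$ be the two elements of $S$ outside $\spann B'$, where the weight $\gamma$ of $p$ in $S$ is at least that of $p'$. By~\eqref{ends} we have $\gamma\ge1/(2T)$, and all weights of $S$ are at most $1/2$. An element $m\in M$ is determined by its restriction $m'$ to $B'$ and by the integer $\langle p,m\rangle$.

If $m\in Q(B)$, the relation of the circuit $S$ gives $0\le\langle p,m\rangle+1\le1/\gamma\le2T$. Thus
$$h(B)\le(2T+1)h(B').$$
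Let $m\in\fR(B)$. If $m'\ne0$, then the only negative value of $m$ is taken on $B'$, and the same relation gives $0\le\langle p,m\rangle\le1/(2\gamma)\le T$. If $m'=0$, then $m$ takes non-zero values of opposite signs at $p$ and $p'$. One of these values is $-1$, so there are at most two such roots. Thus
$$r(B)\le(T+1)r(B')+2.$$
For $n\ge3$ we have $T\ge2$, and the assertion follows. For $n=2$ we have $T=1$, and $B'$ consists of two opposite primitive vectors, so $h(B')=3$ and $r(B')=2$.
\end{proof}

We can now carry out the induction. If $B$ contains a circuit of full dimension, then Lemma~\ref{sub}, inequalities~\eqref{embed} and Lemma~\ref{convex} give
\begin{equation}\label{withcirc}
h(B)\le\max_jH_{n,j},\qquad r(B)\le\max_jA_{n,j}-n-1.
\end{equation}
For $n\ge4$ these bounds are $h_n$ and $r_n$, by Proposition~\ref{num}(c). To all other sets we apply Lemma~\ref{nocirc}.

We have $\bar h_1=3$ and $\bar r_1=2$. Using~\eqref{table}, we obtain $\bar h_2\le10$ and $\bar r_2\le6$. For $n=3$ we have $T=2$, condition~\eqref{hyp} holds, and we obtain $\bar h_3\le50$ and $\bar r_3\le20$. For $n=4$ we have $T=6$, and~\eqref{hyp} holds again. So a four-dimensional admissible set without a circuit of full dimension satisfies
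$$h(B)\le13\cdot50<680=h_4,\qquad r(B)\le7\cdot21-1<184=r_4.$$
Hence $\bar h_4=h_4$ and $\bar r_4=r_4$.

Let $n\ge5$, and assume that $\bar h_k=h_k$ and $\bar r_k=r_k$ for $4\le k<n$. For $n=5$ condition~\eqref{hyp} holds since $T=42$. For $n\ge6$ it holds since $h_{n-2}$ and $r_{n-2}$ are less than $t_{n-2}^2<T$. By Proposition~\ref{num}(a),(b),
\begin{align*}
(2T+1)\bar h_{n-1}&<\tfrac25(2T+1)T^2<T^3<h_n,\\
(T+1)(\bar r_{n-1}+1)&<\tfrac19(T+1)T^2<\tfrac14T^3<r_n.
\end{align*}
Together with~\eqref{withcirc} and Lemma~\ref{nocirc}, this yields $\bar h_n=h_n$ and $\bar r_n=r_n$. By~\eqref{dict}, both inequalities of the theorem are proved. We have also seen that for $n\ge4$ they are strict unless $B$ contains a circuit of dimension $n$.

\begin{lemma}\label{equal}
Let $B$ be the set of ray generators of a canonical toric Fano variety $X$ of dimension $n\ge4$. If $h(B)=h_n$ or $r(B)=r_n$, then $X\cong X_n$ as a toric variety.
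\end{lemma}

\begin{proof}
The set $B$ contains a circuit $S=\{p_1,\ldots,p_{n+1}\}$ of dimension $n$, and all the inequalities leading to the relevant bound in~\eqref{withcirc} are equalities. By Lemma~\ref{convex}, the weight vector of $S$ is $\beta=\beta^{n,n}$. If $h(B)=h_n$, then every vector of $\Lambda_\beta$ with coordinates at least $-1$ comes from $Q(B)$. If $r(B)=r_n$, then every such vector with exactly one negative coordinate comes from $\fR(B)$.

Let $w_i=2t_n\beta_i$ be the weights of $X_n$. In both cases the vectors $-\eps_i+w_i\eps_{n+1}$, $1\le i\le n$, come from elements $e_i\in M$. Since $\langle p_k,e_i\rangle=-\delta_{ik}$ for $i,k\le n$, the vectors $p_1,\ldots,p_n$ form a basis of $N$. Also $p_{n+1}=-\sum_{i\le n}w_ip_i$. So $S$ is the set of ray generators of $X_n$, and we need to show that $B=S$.

Suppose that $p\in B\setminus S$, and let $\lambda_1,\ldots,\lambda_{n+1}$ be its barycentric coordinates with respect to $S$. Since $p$ is a vertex of $\conv B$, we get a contradiction once we show that all $\lambda_i$ are non-negative.

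If $h(B)=h_n$, the vector $\beta_i^{-1}\eps_i-(1,\ldots,1)\in\Lambda_\beta$ comes from some $m_i\in Q(B)$. Then $\lambda_i/\beta_i-1=\langle p,m_i\rangle\ge-1$, as required.

If $r(B)=r_n$, then $e_1,\ldots,e_n$ and $-e_n$ lie in $\fR(B)$. They take their negative values on $S$, so they are non-negative at $p$. This means that $p=-\sum_{i<n}c_ip_i$ with $c_i\ge0$, and~\eqref{bary} gives $\lambda_n,\lambda_{n+1}>0$. For $i<n$ consider the non-zero lattice point
$$v_i=-p_i-\sum_{l<i}\frac{t_i}{s_l}\,p_l.$$
By~\eqref{bary}, its $l$-th barycentric coordinate is $1/s_l$ for $l<i$, zero for $l=i$, and $s_i\beta_l$ for $l>i$. So $v_i$ lies in the relative interior of the facet of $\conv S$ opposite to $p_i$. If $\lambda_i<0$, then $p$ and $p_i$ lie on different sides of this facet, and $v_i$ is interior to $\conv B$. This is impossible because $B$ is admissible.
\end{proof}

Lemma~\ref{equal} completes the proof of Theorem~\ref{main}.
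\end{proof}

Recall that a lattice polytope with the origin in its interior is \emph{reflexive} if its polar is a lattice polytope as well.

\begin{corollary}
A reflexive polytope of dimension $n\ge4$ has at most $h_n$ lattice points, and at most $r_n$ of them lie in the relative interiors of facets. Up to affine automorphisms of the lattice, each bound is attained only by the simplex
$$\Delta_n=\Bigl\{x\in\R_{\ge0}^n:\ \frac{x_1}{s_1}+\ldots+\frac{x_{n-1}}{s_{n-1}}+\frac{x_n}{2t_n}\le1\Bigr\}.$$
\end{corollary}

\begin{proof}
The vertex set $B$ of the polar polytope defines a Gorenstein toric Fano variety, and the two sets of points in question are $Q(B)$ and $\fR(B)$. For $X_n$ the coordinates $x_i=\langle p_i,m\rangle+1$, $1\le i\le n$, identify the polytope with $\Delta_n$.
\end{proof}

\section{Examples and problems}\label{ex}

\begin{example}\label{four}
Consider $X_4=\P(42,28,12,1,1)$. For $c=1$, the non-negative values of $k=42c-21a_1-14a_2-6a_3$, listed with multiplicities, are
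$$42,36,30,24,18,12,6,0;\quad 28,22,16,10,4;\quad 14,8,2;\quad 0;\quad 21,15,9,3;\quad 7,1;\quad 0.$$
Each value gives $2k+1$ monomials, so $h_4=2\cdot328+24=680$. For $c=1/2$, $1/3$ and $1/7$ we get $119$, $52$ and $14$ monomials in the same way. Hence $A_{4,4}=119+52+14+2+2=189$. So the automorphism group of a canonical toric Fano fourfold has dimension at most $188$.
\end{example}

\begin{example}
For $n=5$ the extremal variety is $\P(1806,1204,516,84,1,1)$. The sharp bounds are $\dim\Aut(X)\le52636$ and $h^0(X,-K_X)\le355785$.
\end{example}

\begin{example}
The restriction $n\ge4$ is needed. By~\eqref{table}, both invariants are larger for $\P^2$ than for $X_2=\P(2,1,1)$. In dimension three, the varieties $X_3=\P(6,4,1,1)$ and $\P(3,1,1,1)$ both have $39$ independent anticanonical sections. A condition on singularities is needed as well: for the toric Fano varieties $\P(d,1,\ldots,1)$ of fixed dimension $n\ge2$, both invariants tend to infinity with $d$.
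\end{example}

We end with two questions. The first is the remaining part of Nill's conjecture.

\begin{problem}
Does every lattice polytope of dimension $n\ge4$ with exactly one interior lattice point contain at most $h_n$ lattice points?
\end{problem}

The points $v_i$ in the proof of Lemma~\ref{equal} show that $X_n$ is not terminal. So milder singularities lead to smaller bounds.

\begin{problem}
Find the largest dimension of the automorphism group of a terminal, and of a smooth, toric Fano variety of dimension $n$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Av}
Gennadiy Averkov. On the size of lattice simplices with a single interior lattice point. SIAM J. Discrete Math. 26 (2012), no.~2, 515--526

\bibitem{AKN}
Gennadiy Averkov, Jan Kr\"umpelmann, and Benjamin Nill. Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results. Adv. Math. 274 (2015), 118--166

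\bibitem{BKN}
Gabriele Balletti, Alexander Kasprzyk, and Benjamin Nill. On the maximum dual volume of a canonical Fano polytope. Forum Math. Sigma 10 (2022), e109

\bibitem{BG}
Winfried Bruns and Joseph Gubeladze. Polytopal linear groups. J. Algebra 218 (1999), no.~2, 715--737

\bibitem{Cox}
David Cox. The homogeneous coordinate ring of a toric variety. J. Algebraic Geom. 4 (1995), no.~1, 17--50

\bibitem{CLS}
David Cox, John Little, and Henry Schenck. \emph{Toric Varieties}. Grad. Stud. Math. 124, Amer. Math. Soc., Providence, RI, 2011

\bibitem{De}
Michel Demazure. Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona. Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588

\bibitem{He}
Douglas Hensley. Lattice vertex polytopes with interior lattice points. Pacific J. Math. 105 (1983), no.~1, 183--191

\bibitem{IK}
Oleg Izhboldin and Lev Kurliandchik. Unit fractions. Amer. Math. Soc. Transl. Ser.~2, 166 (1995), 193--200

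\bibitem{Ka}
Alexander Kasprzyk. Canonical toric Fano threefolds. Canad. J. Math. 62 (2010), no.~6, 1293--1309

\bibitem{KS}
Maximilian Kreuzer and Harald Skarke. Complete classification of reflexive polyhedra in four dimensions. Adv. Theor. Math. Phys. 4 (2000), no.~6, 1209--1230

\bibitem{Ni1}
Benjamin Nill. Complete toric varieties with reductive automorphism group. Math. Z. 252 (2006), no.~4, 767--786

\bibitem{Ni2}
Benjamin Nill. Volume and lattice points of reflexive simplices. Discrete Comput. Geom. 37 (2007), no.~2, 301--320

\bibitem{Pi}
Oleg Pikhurko. Lattice points in lattice polytopes. Mathematika 48 (2001), 15--24

\bibitem{Ra}
Richard Rado. An inequality. J. London Math. Soc. 27 (1952), 1--6

\bibitem{So}
Kannan Soundararajan. Approximating 1 from below using $n$ Egyptian fractions. arXiv:math/0502247

\bibitem{ZPW}
Joseph Zaks, Micha Perles, and J\"org Wills. On lattice polytopes having interior lattice points. Elem. Math. 37 (1982), no.~2, 44--46

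\end{thebibliography}
\end{document}
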